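\documentclass[11pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The length of self-contracted curves]{Self-contracted curves in normed spaces have length $2^{O(n^2)}$, but not $2^{O(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve $\theta$ in a normed space is self-contracted if, for every $t$, its distance from the point $\theta(t)$ does not increase before time $t$. Stepanov and Teplitskaya showed that in finite dimension $n$ the length of such a curve is at most a constant times its diameter, with a non-explicit constant depending on the norm. We prove that the constant $2^{(n+1)(n+2)}$ works for every norm, and that for some norms the best constant exceeds $\exp(cn^{3/2})$. We also find the order of the logarithm of the best constant in three situations. It is $(1+o(1))n\log n$ for the maximum norm. It is of order $n\log m$ for the worst polyhedral norm with at most $2m$ facets, $n\le m\le e^{\sqrt n}$. It is of order $n^2$ if the norm may vary with $t$ within any fixed factor $K>1$.
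\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\|\cdot\|)$ be a real normed space of dimension $n$, and let $I\subset\R$ be an interval. A map $\theta\colon I\to E$, continuous or not, is a \emph{self-contracted curve} if
\[
\|\theta(t_2)-\theta(t_3)\|\le\|\theta(t_1)-\theta(t_3)\|\qquad\text{whenever } t_1\le t_2\le t_3 .
\]
The notion comes from the study of gradient flows of convex functions~\cite{DLS}. In a Euclidean space the length of such a curve is at most $n^{O(n)}$ times its diameter. This was shown by Manselli and Pucci~\cite{MP} for rectifiable curves, and the a priori assumption of rectifiability was removed in~\cite{DDDL,LMV}. Upper and lower bounds exponential in $n$ for the Euclidean problem, due to Angel, Bubeck and Nazarov, were announced in~\cite{ABCGL}.

Other norms were first considered by Lemenant~\cite{Lem}, who treated smooth strictly convex norms in the plane. Stepanov and Teplitskaya~\cite{ST} then proved that bounded self-contracted curves have finite length in every finite-dimensional normed space. Their constant depends on the norm through several compactness arguments. A second proof follows from the work of Zolotov~\cite{Z} and of Lebedeva, Ohta and Zolotov~\cite{LOZ}; see also~\cite{DT}. It yields a constant depending only on $n$, but passes through repeated applications of Ramsey's theorem, and no explicit estimate is stated there. It is natural to ask how large the constant really is, and in particular whether an exponential bound holds for all norms.

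We show that the constant $2^{(n+1)(n+2)}$ is admissible for every norm, and that the exponential bound is false. Already for the maximum norm the best constant is $n^{(1+o(1))n}$, and for suitable norms it exceeds $\exp(cn^{3/2})$, so that even a bound of the form $n^{O(n)}$ fails. The upper estimate remains true, up to a constant factor in the exponent, when the distances to different points of the curve are measured in different, uniformly equivalent norms. In this generality the order $n^2$ of the exponent is optimal. For a single norm we do not determine the exact order, which lies between $n^{3/2}$ and $n^2$.

As in~\cite{ST}, we work with finite ordered sets of points. The upper estimates follow the Euclidean scheme of~\cite{MP,DDDL}: one separates each point from its future by a linear functional, takes the functionals from a finite family, and sums their increments. In~\cite{DDD} this scheme is combined with Carath\'eodory's theorem under an assumption on the angles between future directions, which a general norm need not satisfy. What replaces this assumption here is a triangular sign condition on the norming functionals, valid for every norm. The resulting proof of the theorem of~\cite{ST} takes about a page. The lower estimates come from a construction with many scales, of which there are $cn$ in the longest examples. There each scale multiplies the length by a large factor but uses up at most three dimensions.

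\section{Notation and preliminaries}

We write $\|\cdot\|_*$ for the norm of the dual space $E^*$, $\ell_\infty^n$ for $\R^n$ with the maximum norm, and $F\oplus_\infty G$ for the product of two normed spaces with the maximum of their norms. The Euclidean scalar product is denoted by $a\cdot b$, the cardinality of a finite set $X$ by $\#X$, and $\log$ is the natural logarithm. The \emph{length} of a vector of points $(A_1,\ldots,A_r)\in E^r$ is
\[
\ell(A_1,\ldots,A_r):=\sum_{i=1}^{r-1}\|A_i-A_{i+1}\|,
\]
and the length $\ell(\theta)$ of a curve is the supremum of $\ell(\theta(t_1),\ldots,\theta(t_r))$ over all $t_1<\ldots<t_r$. Lengths and diameters are thus measured in the norm of $E$. In~\cite{ST} they are measured in an auxiliary Euclidean norm. If the latter is given by the John ellipsoid, this changes the constants below by a factor at most $\sqrt n$.

\begin{definition}\label{def_K}
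Let $K\ge1$. A vector $(A_1,\ldots,A_r)\in E^r$ is \emph{$K$-self-contracted} if there are convex, positively homogeneous functions $p_1,\ldots,p_r$ on $E$ such that $\|\cdot\|\le p_k\le K\|\cdot\|$ and
\[
p_k(A_j-A_k)\le p_k(A_i-A_k)\qquad\text{whenever } i\le j\le k .
\]
For $K=1$ we call it \emph{self-contracted}. We denote by $L_K(E)$ the least constant such that
\[
\ell(A_1,\ldots,A_r)\le L_K(E)\,\|A_1-A_r\|
\]
for all $K$-self-contracted vectors in $E$, and we put $L(E):=L_1(E)$.
\end{definition}

Clearly $L_K(E)$ does not decrease when $K$ increases or when $E$ is replaced by a space containing it isometrically. For a $K$-self-contracted vector and $i\le j\le k$, the definition and the triangle inequality give
\begin{equation}\label{eq_basic}
\|A_j-A_k\|\le K\|A_i-A_k\|,\qquad \|A_i-A_j\|\le(1+K)\|A_i-A_k\| .
\end{equation}
In particular, a point can be repeated only at consecutive places. Deleting the repetitions changes neither the length nor the endpoints, so in all upper estimates we assume that the points are distinct. We then put
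\[
e_{ik}:=\frac{A_i-A_k}{\|A_i-A_k\|},\qquad i<k .
\]
The next two lemmata refer to a fixed $K$-self-contracted vector.

\begin{lemma}\label{lm_sign}
Let $i<k$, and let $f\in E^*$ satisfy $f\le p_k$ and $f(A_i-A_k)=p_k(A_i-A_k)$. Then
\[
\|f\|_*\le K,\qquad f(e_{ik})\ge1,\qquad f(e_{ij})\ge0\quad\text{for all } i<j\le k .
\]
\end{lemma}

\begin{proof}
The first two inequalities follow from $\|\cdot\|\le p_k\le K\|\cdot\|$. For the third,
\[
f(A_j-A_k)\le p_k(A_j-A_k)\le p_k(A_i-A_k)=f(A_i-A_k).\qedhere
\]
\end{proof}

Such an $f$ always exists by the Hahn--Banach theorem. Given $\sigma>0$, we say that $g\in E^*$ is \emph{$\sigma$-separating at $i$} if $\|g\|_*\le1$ and $g(e_{ik})\ge\sigma$ for all $k>i$.

\begin{lemma}\label{lm_count}
Let $\mathcal G\subset E^*$ be a finite set containing, for each $i<r$, a functional which is $\sigma$-separating at $i$. Then
\[
\ell(A_1,\ldots,A_r)\le K(1+K)\,\frac{\#\mathcal G}{\sigma}\,\|A_1-A_r\| .
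\]
\end{lemma}

\begin{proof}
Assign such a functional to each $i<r$. Let $i_1<\ldots<i_q$ be the indices to which a given $g$ is assigned, and put $i_{q+1}:=r$. By~\eqref{eq_basic},
\[
\|A_{i_a}-A_{i_a+1}\|\le(1+K)\|A_{i_a}-A_{i_{a+1}}\|\le\frac{1+K}{\sigma}\,g(A_{i_a}-A_{i_{a+1}}),\qquad a=1,\ldots,q .
\]
The sum of the right-hand sides telescopes, and $g(A_{i_1}-A_r)\le\|A_{i_1}-A_r\|\le K\|A_1-A_r\|$. It remains to sum over $g$.
\end{proof}

\section{Main results}

We begin with the general upper estimate.

\begin{theorem}\label{th_upper}
For every $n$-dimensional normed space $E$ and every $K\ge1$,
\[
L_K(E)\le K(1+K)^{(n+1)(n+2)} .
\]
In particular, $L(E)\le2^{(n+1)(n+2)}$.
\end{theorem}

The statement for curves follows at once.

\begin{theorem}\label{th_curve}
Every self-contracted curve $\theta\colon I\to E$ in an $n$-dimensional normed space satisfies
\[
\ell(\theta)\le2^{(n+1)(n+2)}\diam\theta(I).
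\]
\end{theorem}

\begin{proof}
For $t_1<\ldots<t_r$ the vector $(\theta(t_1),\ldots,\theta(t_r))$ is self-contracted. Apply Theorem~\ref{th_upper} to it and take the supremum.
\end{proof}

In the opposite direction we have the following result. Here and below $c$ denotes a positive absolute constant, not always the same.

\begin{theorem}\label{th_lower}
For every sufficiently large $n$ there is an $n$-dimensional normed space $E$ with
\[
L(E)\ge\exp(cn^{3/2}).
\]
\end{theorem}

The next three theorems describe situations in which the upper and lower estimates for the logarithm of the constant have the same order.

\begin{theorem}\label{th_max}
For every $n\ge2$,
\[
\left(\frac{cn}{\log n}\right)^n\le L(\ell^n_\infty)\le2\cdot4^n\,n! .
\]
In particular, $\log L(\ell_\infty^n)=(1+o(1))\,n\log n$.
\end{theorem}

For $m\ge n$, let $L(n,m)$ be the supremum of $L(E)$ over all $n$-dimensional spaces whose unit ball is a polytope with at most $2m$ facets.

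\begin{theorem}\label{th_poly}
One has $L(n,m)\le2(6mn)^{2n}$ for all $m\ge n$. If $n$ is sufficiently large and $n\le m\le e^{\sqrt n}$, then $L(n,m)\ge m^{cn}$. In this range $\log L(n,m)$ is therefore of order $n\log m$.
\end{theorem}

\begin{theorem}\label{th_var}
Let $K>1$ and $\delta:=\min\{\frac{K-1}{K+1},\frac16\}$. For every $n\ge n_0(K)$ there is an $n$-dimensional normed space $E$ with
\[
L_K(E)\ge\exp(\delta^2n^2/17).
\]
Thus for each fixed $K>1$ the exponent in Theorem~\ref{th_upper} has the optimal order in $n$.
\end{theorem}

\begin{remark}
Theorem~\ref{th_upper} covers the non-symmetric norms also allowed in~\cite{ST}. If $p$ is such a norm and $p(-x)\le Kp(x)$ for all $x$, put $\|x\|:=\max\{p(x),p(-x)\}/K$ and take all the $p_k$ equal to $p$.
\end{remark}

\begin{remark}
Theorem~\ref{th_lower} also holds for smooth strictly convex norms. Indeed, let $(A_i)$ be self-contracted in $E$, and equip $E\times\R$ with the norm $\|x\|+|\tau|$. For every $\eta>0$ the points $(A_i,\eta i)$ satisfy the defining inequalities strictly when $i<j\le k$. These finitely many strict inequalities survive any sufficiently small perturbation of the norm, and the ratio of the length to the distance between the endpoints changes as little as we wish.
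\end{remark}

\begin{remark}
A self-contracted vector defines a piecewise constant self-contracted curve of the same length and of diameter at most $2\|A_1-A_r\|$. Hence the lower estimates for $L(E)$ apply to curves, up to a factor $2$. We make no claim about lower estimates for continuous curves.
\end{remark}

\begin{remark}
Theorems~\ref{th_upper} and~\ref{th_lower} give $cn^{3/2}\le\log\sup_EL(E)\le(n+1)(n+2)\log2$ for large $n$, and we have not closed this gap. By Theorem~\ref{th_var}, an upper estimate of order $o(n^2)$ could only come from an argument which fails for every fixed $K>1$.
\end{remark}

Theorem~\ref{th_max} is proved in Section~\ref{sec_max}. The remaining upper estimates are proved in Section~\ref{sec_upper}, and the remaining lower estimates in Section~\ref{sec_lower}.

\section{A model case: the maximum norm}\label{sec_max}

Both halves of the argument are easiest to see in $\ell_\infty^n$. We state the two lemmata of this section in the generality in which they are needed later.

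\subsection{Estimate from above}\label{sec_select}

Suppose that $\|x\|=\max_{\varphi\in\Phi}\varphi(x)$, where $\Phi=-\Phi$ is a finite subset of $E^*$. Fix a self-contracted vector, an index $i<r$ and a number $\eta\in(0,1]$, and abbreviate $e_k:=e_{ik}$.

We select indices $k_1,k_2,\ldots$ and functionals $\varphi_1,\varphi_2,\ldots\in\Phi$ as follows. Let $k_a$ be the largest $k>i$ such that $\varphi_b(e_k)<\eta$ for all $b<a$; in particular, $k_1=r$. Then choose $\varphi_a\in\Phi$ with $\varphi_a(e_{k_a})=1$. The indices $k_a$ strictly decrease, so after some number $q$ of steps no admissible $k$ is left, and we stop. By Lemma~\ref{lm_sign},
\begin{equation}\label{eq_triang}
\varphi_a(e_{k_a})=1,\qquad 0\le\varphi_b(e_{k_a})<\eta\quad\text{for } b<a\le q .
\end{equation}

\begin{lemma}\label{lm_select}
Let $Q\ge q$, let $\varphi_{q+1},\ldots,\varphi_Q\in\Phi$ be arbitrary, and put $\beta:=1+1/\eta$. Then
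\[
g:=\frac1\eta\sum_{a=1}^Q\beta^{-a}\varphi_a
\]
is $\beta^{-Q}$-separating at $i$.
\end{lemma}

\begin{proof}
Since $\sum_{b=a+1}^Q\beta^{-b}=\eta(\beta^{-a}-\beta^{-Q})$, taking $a=0$ gives $\|g\|_*\le1$. Let $k>i$. As the selection has stopped, there is a least $a\le q$ with $\varphi_a(e_k)\ge\eta$. For every $b\le a$ the index $k$ was admissible at step $b$, so $k\le k_b$, and $\varphi_b(e_k)\ge0$ by Lemma~\ref{lm_sign}. Consequently
\[
\eta\, g(e_k)\ge\eta\beta^{-a}-\sum_{b=a+1}^Q\beta^{-b}=\eta\beta^{-Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_max}, upper estimate]
Let $\Phi$ consist of the $2n$ signed coordinate functionals, and take $\eta=1$. By~\eqref{eq_triang}, $\varphi_b\ne\pm\varphi_a$ for $b<a$. Hence $q\le n$, and we may complete the list to $Q=n$ functionals involving each coordinate once. The functional $g$ of Lemma~\ref{lm_select} is then $2^{-n}$-separating at $i$, and it belongs to a fixed set of $2^nn!$ functionals. Lemma~\ref{lm_count} with $K=1$ gives the claim.
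\end{proof}

\subsection{Estimate from below}

Our examples are built from sets of points indexed by words, the $j$-th letter determining the position at scale $\eps^{j-1}$. Such a set may have many points and still be short. The next lemma converts the number of points into length, at the price of one dimension per scale.

Let $\mathcal X$ be a finite totally ordered set, let $h\colon\mathcal X\to(1,9/8)$ be strictly decreasing, and let $\mathcal W\subset\mathcal X^J$ be a nonempty set of words of length $J\ge1$. The constants in $O(\cdot)$ may depend on all the data except $\eps$.

\begin{lemma}\label{lm_drift}
Let $F$ be a normed space with norms $p_y$, $y\in\mathcal W$, such that $\|\cdot\|\le p_y\le K\|\cdot\|$. Suppose that for every sufficiently small $\eps>0$ there are points $B_x=B_x(\eps)\in F$, $x\in\mathcal W$, with the following properties. If the words $x$ and $y$ first differ in the $j$-th letter, then
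\begin{itemize}
\item[(A)] $p_y(B_x-B_y)\le2\eps^{j-1}$;
\item[(B)] if moreover $x_j<y_j$, then $p_y(B_x-B_y)=\eps^{j-1}(h(x_j)+O(\eps))$, and this number depends on $x$ only through $x_1,\ldots,x_j$.
\end{itemize}
Then
\[
L_K(F\oplus_\infty\ell_\infty^J)\ge\frac{\#\mathcal W}{2K\cdot4^J}.
\]
\end{lemma}

\begin{proof}
Take $\eps:=1/(4N)$ with a large integer $N$. Order the pairs $t=(x,\mu)\in\mathcal W\times\{1,\ldots,N\}^J$ according to the lexicographic order of the strings $(x_1,\mu_1,\ldots,x_J,\mu_J)$, and put
\[
A_t:=\bigl(B_x,\ (2\eps\mu_1,2\eps^2\mu_2,\ldots,2\eps^J\mu_J)\bigr).
\]
The $i$-th of the added coordinates varies by less than $2\eps^iN=\eps^{i-1}/2$. Fix $s=(y,\mu')$, and let $p_s(v,\tau):=\max\{p_y(v),\|\tau\|_\infty\}$. We compute $D(t):=p_s(A_t-A_s)$ for $t<s$ according to the first place where the two strings differ.
\begin{itemize}
\item[(i)] The first difference is $x_j<y_j$. The added coordinates with $i<j$ coincide, and the others differ by less than $\eps^{j-1}/2$. By~(B), $D(t)=p_y(B_x-B_y)$. For large $N$ this number lies in $(\eps^{j-1},2\eps^{j-1})$, depends only on $j$ and $x_j$, and decreases as $x_j$ increases.
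\item[(ii)] The first difference is $\mu_j<\mu_j'$. The words $x$ and $y$ share their first $j$ letters, so $p_y(B_x-B_y)\le2\eps^j$ by~(A). The added coordinates with $i<j$ coincide, and those with $i>j$ differ by less than $\eps^j/2$. Hence $D(t)=2\eps^j(\mu_j'-\mu_j)\in[2\eps^j,\eps^{j-1}/2]$.
\end{itemize}
As $t$ increases towards $s$, the place of the first difference never moves to the left, and while it stays fixed the entry of $t$ at that place does not decrease. The intervals found in (i) and (ii) follow each other in decreasing order. Therefore $D$ is nonincreasing, that is, the vector $(A_t)$ is $K$-self-contracted.

All the values $D(t)$ lie in $[2\eps^J,2]$. So the endpoints of the vector are at distance at most $2$, while each step has norm at least $2\eps^J/K$. The number of steps is $N^J\#\mathcal W-1\ge\frac12N^J\#\mathcal W$, and the length is at least $4^{-J}\#\mathcal W/K$.
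\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_max}, lower estimate]
Let $s,J$ be positive integers with $(s+1)J\le n$. Take $F:=\ell_\infty^{sJ}$ and $K=1$. Let $\mathcal X$ be the family of $s$-element subsets of $\{1,\ldots,sJ\}$, ordered arbitrarily, and let $\mathcal W$ consist of the words with pairwise disjoint letters. Put
\[
B_x:=\sum_{j=1}^J\eps^{j-1}h(x_j)\mathbf 1_{x_j}.
\]
Suppose that $x$ and $y$ first differ in the $j$-th letter. Then $B_x$ and $B_y$ agree on $x_1\cup\ldots\cup x_{j-1}$, and all their other coordinates lie in $[0,\frac98\eps^{j-1}]$. This gives~(A).

Let moreover $x_j<y_j$. For $a$ in the nonempty set $x_j\setminus y_j$, the $a$-th coordinate of $B_x-B_y$ is
\[
\eps^{j-1}h(x_j)-(B_y)_a=\eps^{j-1}(h(x_j)+O(\eps)).
\]
The remaining coordinates are bounded in absolute value by $\eps^{j-1}h(y_j)$ on $y_j$, and are $O(\eps^j)$ elsewhere. Since $h(y_j)<h(x_j)$, for small $\eps$ the norm is attained on $x_j\setminus y_j$, and (B) follows.

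We have $\#\mathcal W=(sJ)!/(s!)^J\ge(J/e)^{sJ}$, so Lemma~\ref{lm_drift} gives
\[
\log L(\ell_\infty^n)\ge sJ(\log J-1)-J\log4-\log2 .
\]
For large $n$ choose $s:=\lfloor\log n\rfloor$ and $J:=\lfloor n/(s+1)\rfloor$. Then $sJ=n-O(n/\log n)$ and $\log J=\log n-\log\log n+O(1)$, so the right-hand side is $n\log n-n\log\log n-O(n)$. The finitely many remaining values of $n$ are covered by decreasing $c$, because $L(E)\ge1$.
\end{proof}

\subsection*{What has to change for other norms}
There are three points to deal with.
\begin{itemize}
\item[(i)] In the upper estimate we used that there are few norming functionals. In general we apply Lemma~\ref{lm_sign} to convex combinations of the vectors $e_{ik}$, obtain a separating functional by duality, and approximate it by an element of a net.
\item[(ii)] In the lower estimate, once a letter has been chosen, the functionals that compute the distances from this letter to the later ones must vanish on all finer scales. In $\ell_\infty^n$ this costs $s$ dimensions for a choice among at most $n^s$ letters. We shall use instead $e^{c\sqrt n}$ letters, for each of which these functionals span a space of dimension at most two.
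\item[(iii)] The new alphabet occupies about half of all the dimensions, so it has to be shared by all the scales. We give different scales nearly orthogonal letters, and cancel the remaining interaction by means of two extra coordinates per scale.
\end{itemize}

\section{Estimates from above}\label{sec_upper}

\subsection{Arbitrary norms}

\begin{lemma}\label{lm_sep}
Let $(A_1,\ldots,A_r)$ be a $K$-self-contracted vector in an $n$-dimensional space. For every $i<r$ there is a functional which is $\sigma_0$-separating at $i$, where
\[
\sigma_0:=\frac1{(1+K)^n-1}.
\]
\end{lemma}

\begin{proof}
Write $e_k:=e_{ik}$ and $Z:=\conv\{e_k\colon k>i\}$.

{\em Step 1}. Consider a convex combination $z=\sum_{a=1}^q\lambda_ae_{k_a}$ with $k_1<\ldots<k_q$. We claim that
\begin{equation}\label{eq_comb}
\|z\|\ge\frac1{(1+K)^q-1}.
\end{equation}
Put $S_a:=\sum_{b\ge a}\lambda_b$, so that $S_1=1$ and $S_{q+1}=0$. Let $f_a$ be a functional as in Lemma~\ref{lm_sign} for the pair $(i,k_a)$. Its value at $e_{k_b}$ is nonnegative for $b<a$, at least $1$ for $b=a$, and at least $-K$ for $b>a$. Hence
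\[
K\|z\|\ge f_a(z)\ge\lambda_a-KS_{a+1}.
\]
Since $\lambda_a=S_a-S_{a+1}$, this says that $S_a+\|z\|\le(1+K)(S_{a+1}+\|z\|)$. Iterating, we get $1+\|z\|\le(1+K)^q\|z\|$, which is~\eqref{eq_comb}.

{\em Step 2}. Let $z$ be a point of $Z$ of least norm. By Step~1, $z\ne0$, so $z$ is not an interior point of $Z$ in $E$. It therefore lies in a face of the polytope $Z$ (possibly $Z$ itself) of dimension at most $n-1$. By Carath\'eodory's theorem $z$ is a convex combination of at most $n$ of the vectors $e_k$, and~\eqref{eq_comb} gives $\|z\|\ge\sigma_0$. Separating $Z$ from the open ball of radius $\sigma_0$ centered at the origin, we find $g$ with $\|g\|_*=1$ and $g\ge\sigma_0$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_upper}]
By Lemma~\ref{lm_net}, the unit ball of $E^*$ contains a $(\sigma_0/2)$-net $\mathcal G$ with
\[
\#\mathcal G\le(1+4/\sigma_0)^n\le\bigl(4(1+K)^n\bigr)^n\le(1+K)^{n(n+2)} .
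\]
An element of $\mathcal G$ within $\sigma_0/2$ of the functional from Lemma~\ref{lm_sep} is $(\sigma_0/2)$-separating at $i$. Since $2/\sigma_0\le(1+K)^{n+1}$, Lemma~\ref{lm_count} yields
\[
L_K(E)\le K(1+K)^{1+n(n+2)+(n+1)}=K(1+K)^{(n+1)(n+2)}.\qedhere
\]
\end{proof}

\subsection{Polyhedral norms}

\begin{proof}[Proof of Theorem~\ref{th_poly}, upper estimate]
Write the norm as in Section~\ref{sec_select} with $\#\Phi\le2m$, and run the selection with $\eta:=1/(2n)$. We claim that it stops after $q<2n$ steps. Otherwise the matrix $(\varphi_a(e_{k_b}))_{a,b=1}^{2n}$ would satisfy the hypotheses of Lemma~\ref{lm_rank}, by~\eqref{eq_triang}. But its rank is at most $\dim E=n$, which contradicts that lemma.

Apply Lemma~\ref{lm_select} with $Q=2n$. For each $i$ it gives a $(2n+1)^{-2n}$-separating functional from a fixed set of at most $(2m)^{2n}$ elements. By Lemma~\ref{lm_count},
\[
L(E)\le2\bigl(2m(2n+1)\bigr)^{2n}\le2(6mn)^{2n}.\qedhere
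\]
\end{proof}

\section{Estimates from below}\label{sec_lower}

\subsection{Using one configuration at many scales}

Theorems~\ref{th_lower}, \ref{th_poly} and~\ref{th_var} rest on a common construction. In the first two of them $K=1$, so that all the weights $\omega$ below equal $1$.

\begin{proposition}\label{prop_stack}
Let $K\ge1$ and let $J,M,\rho$ be positive integers. Let $\mathcal X$ be a set of $JM$ elements, $H$ a finite-dimensional vector space, and $\nu$ a seminorm on $\R^\rho$. Suppose we are given points $u_a\in H$, linear maps $\pi_a\colon H\to\R^\rho$ and weights $\omega(a,b)\in[1,K]$, for $a,b\in\mathcal X$, such that $\omega(a,a)=1$ and
\begin{align}
\omega(a,b)\,\nu\bigl(\pi_a(u_a-u_b)\bigr)&=1&&\text{if } a\ne b,\label{eq_exact}\\
K\,\nu\bigl(\pi_a(u_b-u_{b'})\bigr)&\le\tfrac49&&\text{if } a\notin\{b,b'\}.\label{eq_small}
\end{align}
Then for every $n\ge\dim H+(\rho+1)J$ there is an $n$-dimensional normed space $E$ with
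\[
L_K(E)\ge\frac1{2K}\left(\frac M4\right)^J .
\]
If $\nu$ is the maximum of the absolute values of $R$ linear forms, then the unit ball of $E$ is a polytope with at most $2(JMR+n)$ facets.
\end{proposition}

\begin{proof}
{\em Step 1}. We define the space and the points. Order $\mathcal X$ arbitrarily, fix a strictly decreasing $h\colon\mathcal X\to(1,9/8)$, and split $\mathcal X$ into disjoint sets $\mathcal X_1,\ldots,\mathcal X_J$ of $M$ elements each. Let $\mathcal W:=\mathcal X_1\times\ldots\times\mathcal X_J$. On $H\times(\R^\rho)^J$ consider the seminorms
\[
S_{i,a}(v,\alpha_1,\ldots,\alpha_J):=h(a)\,\nu(\pi_av+\alpha_i),\qquad i=1,\ldots,J,\quad a\in\mathcal X_i,
\]
and put
\[
\|\cdot\|:=\max_{i,a}S_{i,a},\qquad p_y:=\max_{i,a}\omega(a,y_i)S_{i,a}\quad\text{for } y\in\mathcal W .
\]
Then $\|\cdot\|\le p_y\le K\|\cdot\|$. Let $F$ be the quotient of $H\times(\R^\rho)^J$ by the kernel of $\|\cdot\|$. All the $p_y$ are norms on $F$, and we compute with representatives. For $x\in\mathcal W$ let
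\[
v_j(x):=\sum_{i=j}^J\eps^{i-1}u_{x_i},\qquad v_{J+1}(x):=0,
\]
and define
\[
B_x:=\bigl(v_1(x),\ -\pi_{x_1}v_2(x),\ \ldots,\ -\pi_{x_J}v_{J+1}(x)\bigr).
\]

{\em Step 2}. We check the hypotheses of Lemma~\ref{lm_drift}. Let $x$ and $y$ first differ in the $j$-th letter. Write $B_x-B_y=(v,\alpha_1,\ldots,\alpha_J)$ and $u:=u_{x_j}-u_{y_j}$. Then
\[
v=\eps^{j-1}u+O(\eps^j),\qquad \alpha_i=-\pi_{x_i}v\quad\text{for } i<j,\qquad \alpha_i=O(\eps^j)\quad\text{for } i\ge j .
\]
Hence each of the quantities $\eps^{1-j}\omega(a,y_i)S_{i,a}(B_x-B_y)$ equals $T_{i,a}+O(\eps)$, where $T_{i,a}$ does not depend on $\eps$ and is estimated as follows.
\begin{itemize}
\item[(i)] If $i<j$, then neither $a$ nor $x_i$ belongs to $\mathcal X_j$. By~\eqref{eq_small},
\[
T_{i,a}=\omega(a,y_i)h(a)\,\nu(\pi_au-\pi_{x_i}u)\le\tfrac89h(a)<1 .
\]
\item[(ii)] If $i\ge j$ and $a\notin\{x_j,y_j\}$, then $T_{i,a}=\omega(a,y_i)h(a)\,\nu(\pi_au)\le\frac49h(a)<1$, again by~\eqref{eq_small}.
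\item[(iii)] If $i=j$ and $a=y_j$, then $T_{i,a}=h(y_j)/\omega(y_j,x_j)\le h(y_j)$ by~\eqref{eq_exact}.
\item[(iv)] If $i=j$ and $a=x_j$, then $T_{i,a}=h(x_j)$ by~\eqref{eq_exact}.
\end{itemize}
This proves~(A) for small $\eps$. If $x_j<y_j$, the value in (iv) is strictly larger than all the others. So for small $\eps$,
\[
p_y(B_x-B_y)=\omega(x_j,y_j)\,S_{j,x_j}(B_x-B_y)=\eps^{j-1}(h(x_j)+O(\eps)).
\]
The point $B_x$ enters the middle expression only through
\[
\pi_{x_j}v_1(x)-\pi_{x_j}v_{j+1}(x)=\pi_{x_j}\sum_{i=1}^j\eps^{i-1}u_{x_i},
\]
which depends only on $x_1,\ldots,x_j$. This proves~(B).

{\em Step 3}. We have $\dim F\le\dim H+\rho J\le n-J$, so the space $E:=F\oplus_\infty\ell_\infty^{n-\dim F}$ contains $F\oplus_\infty\ell_\infty^J$. Since $\#\mathcal W=M^J$, Lemma~\ref{lm_drift} gives the estimate. In the polyhedral case the norm of $E$ is the maximum of the absolute values of at most $JMR+n$ linear forms.
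\end{proof}

\subsection{Varying norms}

Here nearly orthogonal vectors suffice, because the weights absorb their scalar products.

\begin{proof}[Proof of Theorem~\ref{th_var}]
Let $d:=\lfloor n/2\rfloor$, $J:=\lfloor n/4\rfloor$ and $M:=\lfloor e^{\delta^2d/2}/(2J)\rfloor$. By Lemma~\ref{lm_code} there is a set $\mathcal X$ of $JM$ Euclidean unit vectors in $H:=\R^d$ with $|a\cdot b|\le\delta$ for $a\ne b$. Take $\rho=1$ and
\[
u_a:=a,\qquad\pi_av:=a\cdot v,\qquad\nu(\xi):=\frac{|\xi|}{1+\delta},\qquad\omega(a,b):=\frac{1+\delta}{1-a\cdot b}\quad(a\ne b),
\]
with $\omega(a,a):=1$. The weights lie in $[1,K_0]$, where $K_0:=(1+\delta)/(1-\delta)\le K$. Condition~\eqref{eq_exact} holds by the choice of $\omega$. The left-hand side of~\eqref{eq_small}, with $K_0$ in place of $K$, is at most $2\delta/(1-\delta)\le2/5$. Since $d+2J\le n$, Proposition~\ref{prop_stack} gives an $n$-dimensional space $E$ with
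\[
\log L_K(E)\ge\log L_{K_0}(E)\ge J\log(M/4)-\log(2K_0)=\frac{\delta^2n^2}{16}-O(n\log n).\qedhere
\]
\end{proof}

\subsection{A single norm}

Without weights, \eqref{eq_exact} requires the points $\pi_au_b$, $b\ne a$, to lie exactly on a sphere of $\nu$ centered at $\pi_au_a$. We achieve this with the standard quadratic lifting $a\mapsto(a,aa^T)$. It places these points on an arc of a parabola, and we build this arc into the unit sphere of $\nu$.

\begin{lemma}\label{lm_parabola}
Let $\mathcal X\subset\{-d^{-1/2},d^{-1/2}\}^d$ have at least two elements and satisfy $|a\cdot b|\le1/4$ for $a\ne b$. Then~\eqref{eq_exact} and~\eqref{eq_small} can be satisfied with $K=1$, $\rho=2$, $\dim H=d(d+3)/2$, and with $\nu$ the maximum of the absolute values of at most $d+1$ linear forms.
\end{lemma}

\begin{proof}
Let $H$ be the space of pairs $(v,P)$, where $v\in\R^d$ and $P$ is a symmetric $d\times d$ matrix. Put
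\[
u_a:=(a,aa^T),\qquad\pi_a(v,P):=(a\cdot v,\ a\cdot Pa),
\]
so that $\pi_au_b=(z,z^2)$ with $z=a\cdot b$. The set $W:=\{a\cdot b\colon a,b\in\mathcal X,\ a\ne b\}$ lies in $[-1/4,1/4]$ and has at most $d+1$ elements. Define
\[
\nu(\xi_1,\xi_2):=\max_{w\in W}\frac{|\xi_2-2w\xi_1|}{(1-w)^2}.
\]
With $z:=a\cdot b$ and $z':=a\cdot b'$ we obtain
\begin{equation}\label{eq_nu}
\nu\bigl(\pi_a(u_b-u_{b'})\bigr)=\max_{w\in W}\left|\frac{(z-w)^2}{(1-w)^2}-\frac{(z'-w)^2}{(1-w)^2}\right| .
\end{equation}
Note that
\[
0\le\frac{(\zeta-w)^2}{(1-w)^2}\le\frac{(1/2)^2}{(3/4)^2}=\frac49\qquad\text{for all }\zeta,w\in W .
\]
If $a\notin\{b,b'\}$, then $z,z'\in W$, and~\eqref{eq_small} follows. If $b=a\ne b'$, then $z=1$, so the first fraction in~\eqref{eq_nu} equals $1$. The second lies in $[0,4/9]$ and vanishes for $w=z'$. The maximum is thus exactly $1$, which is~\eqref{eq_exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_poly}, lower estimate, and of Theorem~\ref{th_lower}]
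Let $n$ be large. If $n\le m\le n^4$, then Theorem~\ref{th_max} gives $L(n,m)\ge L(\ell_\infty^n)\ge n^{n/2}\ge m^{n/8}$. Suppose now that $n^4<m\le e^{\sqrt n}$, and put
\[
d:=\lfloor\sqrt n\rfloor-2,\qquad J:=\lfloor n/6\rfloor,\qquad M:=\lfloor m^{1/40}\rfloor .
\]
Then $JM\le ne^{\sqrt n/40}\le\frac12e^{d/32}$. So Lemma~\ref{lm_code} with $\delta=1/4$ provides a set $\mathcal X$ of $JM$ elements to which Lemma~\ref{lm_parabola} applies. We have
\[
\frac{d(d+3)}2+3J\le\frac{(\sqrt n-2)(\sqrt n+1)}2+\frac n2\le n,\qquad JM(d+1)+n\le n^2M\le m .
\]
Proposition~\ref{prop_stack} therefore yields an $n$-dimensional space $E$ whose unit ball has at most $2m$ facets and for which
\[
\log L(E)\ge J\log(M/4)-\log2=\left(\frac1{240}-o(1)\right)n\log m ,
\]
uniformly in the range of $m$ considered. This completes the proof of Theorem~\ref{th_poly}. The choice $m:=\lfloor e^{\sqrt n}\rfloor$ gives Theorem~\ref{th_lower}, with $c=1/250$.
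\end{proof}

\appendix

\section{Auxiliary lemmata}

The three facts below are standard or routine, and we include the proofs for completeness.

\begin{lemma}\label{lm_net}
For every $\delta>0$, the unit ball of an $n$-dimensional normed space contains a $\delta$-net with at most $(1+2/\delta)^n$ elements.
\end{lemma}

\begin{proof}
Take a maximal subset of the ball with mutual distances greater than $\delta$. It is a $\delta$-net. The balls of radius $\delta/2$ centered at its points are disjoint and lie in the ball of radius $1+\delta/2$, so the claim follows by comparing volumes.
\end{proof}

\begin{lemma}\label{lm_rank}
Let $X$ be a real $2n\times2n$ matrix with $X_{aa}=1$, $|X_{ab}|\le1$ for $a>b$, and $|X_{ab}|\le1/(2n)$ for $a<b$. Then the rank of $X$ is greater than $n$.
\end{lemma}

\begin{proof}
Write $X=T+U$, with $T$ lower triangular and $U$ strictly upper triangular. Then $\det T=1$, and the Frobenius norms satisfy $\|T\|_F^2\le n(2n+1)$ and $\|U\|_F^2\le n(2n-1)/(4n^2)$. If the rank of $X$ were at most $n$, there would be an orthonormal basis $w_1,\ldots,w_{2n}$ with $Tw_a=-Uw_a$ for $a\le n$. Let $|\cdot|$ denote the Euclidean norm. Hadamard's inequality and the inequality between the geometric and arithmetic means would give
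\[
1=(\det T)^2\le\prod_{a\le n}|Uw_a|^2\prod_{a>n}|Tw_a|^2\le\left(\frac{\|U\|_F^2}n\cdot\frac{\|T\|_F^2}n\right)^n\le\left(\frac{4n^2-1}{4n^2}\right)^n<1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lm_code}
For $d\ge1$ and $\delta\in(0,1)$, the cube $\{-d^{-1/2},d^{-1/2}\}^d$ has a subset of at least $\frac12e^{\delta^2d/2}$ elements such that $|a\cdot b|\le\delta$ for all distinct $a,b$ in it.
\end{lemma}

\begin{proof}
Take a maximal subset with this property. Every point $b$ of the cube satisfies $|a\cdot b|>\delta$ for some $a$ in the subset. For a fixed $a$ and a uniformly random $b$, the number $a\cdot b$ is the mean of $d$ independent symmetric signs. By Hoeffding's inequality~\cite{H}, it exceeds $\delta$ in absolute value with probability at most $2e^{-\delta^2d/2}$. The claim follows from the union bound.
\end{proof}

\end{document}
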